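\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bdy}{\partial}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Minimal volume orbifolds with high torsion]{A short proof that the figure--8 orbifolds minimize volume}
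\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atkinson and Futer proved that for every $n \geq 4$, the figure--$8$ knot labeled $n$ has strictly smaller volume than any other orientable hyperbolic $3$--orbifold with non-empty singular locus and all torsion orders at least $n$. We give a simpler proof. A single explicit angle structure replaces both their computer search through Dehn fillings and their cone-deformation estimates, and the required tube radius is found by a direct calculation with $2 \times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

The volumes of hyperbolic $3$--manifolds and $3$--orbifolds are well-ordered \cite{thurston, dm}, so one may ask for the smallest member of any natural family. The answer is known for orientable manifolds with one cusp \cite{cm, gmm} and with two cusps \cite{agol}. Atkinson and Futer \cite{af} found the answer for an infinite sequence of families of orbifolds. The purpose of this paper is to give a short proof of their theorem.

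\subsection{Orbifolds}
A \emph{hyperbolic $3$--orbifold} will mean a finite-volume quotient $\OO = \HH^3/\Gamma$ by a discrete group $\Gamma \subset \Isom^+(\HH^3)$. The fixed lines of the elliptic elements of $\Gamma$ are called \emph{singular axes}, and they project to the \emph{singular locus} $\Sigma_\OO$. The \emph{(torsion) order} of a singular axis is the order of its pointwise stabilizer in $\Gamma$.

\begin{definition}
We write $\OO \in L_n$ if $\Sigma_\OO \neq \emptyset$ and every singular axis has order at least $n$. For $n \geq 4$, we write $\PP_n \in L_n$ for the $3$--sphere with singular locus the figure--$8$ knot, of order $n$.
\end{definition}

\begin{theorem}[Atkinson--Futer \cite{af}]\label{Thm:main}
Let $n \geq 4$ and $\OO \in L_n$. Then $\vol(\OO) \geq \vol(\PP_n)$, with equality only if $\OO = \PP_n$.
\end{theorem}

Let $V_3 = 1.0149\ldots$ be the volume of a regular ideal tetrahedron. The volume of $\PP_n$ is known \cite{vm, mr} to be
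\begin{equation}\label{Eq:Pn}
\vol(\PP_n) = 2V_3 - \int_0^{2\pi/n} \arccosh\big(1 + (1-\cos\theta)(1+2\cos\theta)\big)\, d\theta .
\end{equation}
(The argument of $\arccosh$ is usually written $1 + \cos\theta - \cos 2\theta$.) In particular, $\vol(\PP_n)$ is strictly increasing in $n$.

\subsection{Earlier work}
We keep the overall strategy of \cite{af}: find a tube about $\Sigma_\OO$, drill it out, recognize the resulting cusped manifold, and compare its Dehn fillings. The steps change as follows.

\begin{enumerate}[1.]
\item \emph{Tubes.} In \cite{af}, all torsion orders are first lowered to $n$, using a theorem from \cite{af-link} that this preserves hyperbolicity. The tube radius then comes from the collar theorem of Gehring and Martin \cite{gm} and the tables of two-generator groups in \cite{gmmr}. We use none of these results. We leave the orders alone and prove the tube estimate directly.

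\smallskip
\item \emph{Drilling.} In \cite{af}, the Agol--Dunfield inequality \cite{ast}, combined with a bound on the density of tube packings, leaves ten cusped manifolds. We prove a variant of that inequality, need no packing bound, and are left with two manifolds for every $n$.

\smallskip
\item \emph{Filling.} This is the longest part of \cite{af}. For $n \leq 14$, it uses \cite{fkp} and a certified computer calculation of over a hundred fillings. For $n \geq 15$, it uses a detailed analysis of the estimates of Hodgson and Kerckhoff \cite{hk}. We treat all $n$ and all slopes at once, by an argument that comes down to the inequality $\cos\theta > 0$ for $0 < \theta < 2\pi/n$.
\end{enumerate}

Both proofs rest on Perelman's work, which enters \cite{af} through \cite{ast}, and on the computer-assisted classification of small one-cusped manifolds by Gabai, Meyerhoff, and Milley \cite{gmm}. To rule out a disconnected singular locus, we also quote Agol's volume bound for two-cusped manifolds \cite{agol}. Atkinson and Futer apply that bound in the same way, though not in the proof of their main theorem. Our own numerical work can be done on a calculator.

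The techniques have known sources. Testing short words in a rotation and a half-turn is the method of Gehring and Martin \cite{gm}; see also \cite{gmmr, spectrum, martin}. We make no claim of novelty for the resulting constant, which for $n = 4,5,6$ is essentially the one used in \cite{af}. The exceptional role of $\PP_4$ in Proposition~\ref{Prop:tube} parallels Adams' theorem on waist size \cite{adams}. In the drilling estimate, the idea of matching mean curvatures is due to Agol and Dunfield \cite{ast}, and Viaggi \cite{viaggi} has already used the Yamabe invariant to confine the error to the tube. Maximizing volume over angle structures is the method of Casson and Rivin, surveyed by Futer and Gu\'eritaud \cite{fg}.

\subsection{Organization}
Section~\ref{Sec:tubes} bounds the distance between singular axes. Section~\ref{Sec:drill} deduces that a closed competitor to $\PP_n$ is a Dehn filling of $\mathtt{m003}$ or $\mathtt{m004}$. Section~\ref{Sec:fill} compares these fillings and finishes the proof.

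\section{Link orbifolds and their tubes}\label{Sec:tubes}

In this section we find an embedded tube about the singular locus. The first observation is that this locus is a link.

\begin{lemma}\label{Lem:link}
If $\OO \in L_4$, then $\Sigma_\OO$ is a disjoint union of simple closed geodesics, and every cusp cross-section of $\OO$ is a torus.
\end{lemma}

\begin{proof}
A vertex of $\Sigma_\OO$ or a non-torus cusp gives a $2$--sphere with at least three cone points and non-negative orbifold Euler characteristic. With all orders at least $4$, this characteristic is at most $2 - 3 \cdot \frac34 < 0$.
\end{proof}

For the rest of the section, $\OO = \HH^3/\Gamma \in L_4$ is closed. By Lemma~\ref{Lem:link} and compactness, the distances between distinct singular axes are bounded away from $0$, and every singular axis has a nearest neighbor among those of the same order.

\begin{definition}
For $n \geq 4$, put $\sigma = 4\sin^2(\pi/n)$, and let
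\[
x_n = \frac{1 + \sqrt{1+\sigma}}{\sigma}
\]
be the positive root of $\sigma x^2 - 2x - 1$. This sequence is increasing, with $x_4 = 1.3660\ldots$ and $x_5 = 1.8403\ldots$.
\end{definition}

\begin{proposition}\label{Prop:tube}
Let $A$ and $B$ be distinct singular axes of the same order $n$.
\begin{enumerate}
\item\label{Itm:general} We have $\cosh d(A,B) \geq x_n$.
\item\label{Itm:four} If $n = 4$, then either $\cosh d(A,B) \geq 1.4$, or $\PP_4$ covers $\OO$.
\end{enumerate}
\end{proposition}

The idea is to iterate a screw motion carrying $A$ to its nearest neighbor $B$. The next two images of $A$ are singular axes of order $n$, so they are no closer to $A$ than $B$ is.

Work in the upper half-space, with $A$ the line from $0$ to $\infty$. Call $Z = r + i\varphi$, with $r > 0$, a \emph{parameter} of a singular axis $B \neq A$ if the endpoints of $B$, in some order, have ratio $\tanh^2 Z$. Then $Z + i\pi/2$ is also a parameter of $B$. After a rescaling $z \mapsto cz$, the endpoints are $\tanh Z$ and $\coth Z$. Thus $B$ is the translate of $A$ by complex distance $2Z$ along the line from $-1$ to $1$, and $d(A,B) = 2r$.

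For $v = (v_{ij}) \in SL_2(\CC)$, define $s(v)$ up to sign by $s(v)^2 = v_{12}v_{21}$. If $vA = A$, then $s(v)^2$ is $0$ or $-1$. If $vA$ is another singular axis, then $v(0)/v(\infty) = s(v)^2/(1+s(v)^2)$, so $s(v) = \pm\sinh Z'$ for a parameter $Z'$ of $vA$. Since $\sinh$ maps vertical lines to nested ellipses,
\begin{equation}\label{Eq:ellipse}
d(A, vA) \geq 2r \quad \Longleftrightarrow \quad
\left(\frac{\Re s(v)}{\sinh r}\right)^2 + \left(\frac{\Im s(v)}{\cosh r}\right)^2 \geq 1 .
\end{equation}

Now let $B$ have order $n$ and parameter $Z$, and rescale as above. Set
\[
f = \begin{pmatrix} e^{i\pi/n} & 0 \\ 0 & e^{-i\pi/n} \end{pmatrix}, \qquad
\psi = i\begin{pmatrix} \cosh Z & -\sinh Z \\ \sinh Z & -\cosh Z \end{pmatrix}, \qquad
g = \psi f \psi^{-1}.
\]
The half-turn $\psi$ exchanges $A$ and $B$, and $f, g \in \Gamma$ are rotations about these lines. Every isometry in $\langle f, \psi \rangle$ lies in $\langle f,g \rangle$ or $\langle f,g\rangle \psi$, hence carries $A$ to a singular axis of order $n$.

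Let $u = \psi f$ and $t = \tr u = -\sqrt{\sigma} \cosh Z$. We have $s(u) = \sinh Z$, and the identity $u^2 = tu - I$ gives
\begin{equation}\label{Eq:powers}
s(u^2) = t \sinh Z, \quad s(u^3) = (t^2-1)\sinh Z, \quad s(u^4) = t(t^2-2)\sinh Z .
\end{equation}
Recall that a non-trivial element of $\Isom^+(\HH^3)$ preserving $A$ either has axis $A$, or is a half-turn whose axis crosses $A$. If a power of $u$ were of either type, then $B = uA$ would meet $A$. Hence
\begin{equation}\label{Eq:moves}
u^j A \neq A \quad \text{unless} \quad u^j = \pm I .
\end{equation}

\begin{lemma}\label{Lem:two}
Let $B$ be a nearest neighbor of $A$ of order $n$, with a parameter $Z = r + i\varphi$ chosen so that $\cos 2\varphi \geq 0$. Put
\[
x = \cosh 2r, \qquad y = \cos 2\varphi, \qquad \tau = \sigma xy, \qquad q = \sigma(x-y)/2 .
\]
Then
\begin{align}
(\sigma x^2 - 2x - 1)(1 - \sigma y^2) &\geq 1 - \tau^2, \label{Eq:first} \\
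q^2 + (\tau - 1)(\sigma y^2 - 1) &\geq 1. \label{Eq:second}
\end{align}
\end{lemma}

\begin{proof}
We first show that $\psi \notin \Gamma$. Otherwise, the axis of $\psi$ has order at least $4$, so $\Gamma$ contains a rotation $h$ about it through an angle in $(0, \pi/2]$. Then $hA \neq A$. But $h$ moves the point of $A$ nearest to $B$ by less than $\psi$ does, that is, by less than $2r$. This contradicts the choice of $B$.

Since $u^2 = -gf$ represents an element of $\Gamma$ and $u$ does not, $u^3 \neq \pm I$. Also $u^2 \neq \pm I$, because $s(u^2) \neq 0$. By \eqref{Eq:moves} and the choice of $B$, the inequality in \eqref{Eq:ellipse} holds for $v = u^2$ and $v = u^3$.

For $s(u^2) = \pm\frac12 \sqrt{\sigma} \sinh 2Z$, that inequality reads
\[
\frac{\sigma (x+1) y^2}{2} + \frac{\sigma x^2(1-y^2)}{2(x+1)} \geq 1,
\quad \text{or} \quad
\sigma x^2 + \sigma(2x+1)y^2 \geq 2x+2 .
\]
This is \eqref{Eq:first}, multiplied out. Next, $s(u^3) = \frac{\sigma}{4}(\sinh 3Z + \sinh Z) - \sinh Z$. The triple angle formulas give
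\[
\sinh 3Z = (2x+1)(2y-1)\sinh r \cos\varphi + i\,(2x-1)(2y+1)\cosh r \sin\varphi ,
\]
and therefore
\[
s(u^3) = (\tau - 1 - q)\sinh r\cos\varphi + i\,(\tau - 1 + q)\cosh r \sin\varphi .
\]
So \eqref{Eq:ellipse} says that $(\tau-1)^2 + q^2 - 2qy(\tau - 1) \geq 1$. Substituting $2qy = \tau - \sigma y^2$ gives \eqref{Eq:second}.
\end{proof}

When $n = 4$, so that $\sigma = 2$, we need two more words.

\begin{lemma}\label{Lem:four}
Suppose that $n = 4$. Let $Z$ be a parameter of any singular axis $B \neq A$ of order $4$, and put $w = \cosh 2Z$. Then $|1 - w| > 0.6$. Furthermore, if $|1+w|\,|w^2-w+1|^2 \leq 0.6$, then $\PP_4$ covers $\OO$.
\end{lemma}

\begin{proof}
Put $b = 1 - w = -2\sinh^2 Z \neq 0$, so that $t^2 = 2 - b$. Suppose that $|b| \leq 0.6$. By \eqref{Eq:powers} and \eqref{Eq:moves}, the singular axis $u^4A$ differs from $A$, and has a parameter whose value of $b$ is $b^3(2-b)$. This has modulus at most $0.936\,|b|$. Iterating, we find singular axes arbitrarily close to $A$, which is impossible.

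For the second statement, define $\psi$, $g$ and $t$ using the parameter $Z + i\pi/2$. Thus $t^2 = 1 - w$ and $2s(\psi)^2 = -(1+w)$. The Cayley--Hamilton theorem gives $\psi f^{\pm1} \psi = \pm t\psi - f^{\mp1}$. Hence the word $v = (\psi f\psi) f^{-1}\psi f^{-1} (\psi f \psi)$ expands as
\[
v = t^2\, \psi f^{-1}\psi f^{-1}\psi \; - \; t\,\big(\psi f^{-1}\psi f^{-2} + f^{-2}\psi f^{-1}\psi\big) \; + \; f^{-2}\psi f^{-2}.
\]
Modulo diagonal matrices, these three terms are $t^2(t^2-1)\psi$, then $t^2 \tr(f^{-2})\psi = 0$, and finally $\psi$. As $t^4 - t^2 + 1 = w^2 - w + 1$, we obtain
\[
2|s(v)|^2 = |1+w|\,|w^2-w+1|^2 \leq 0.6 .
\]
By the first statement, $vA = A$. This forces $s(v) = 0$, and so $w^2 - w + 1 = 0$. Consequently $\tr f = \tr g = \sqrt2$, while $z = \tr gf = 2 - t^2 = 1 + w$ satisfies $z^2 - 3z + 3 = 0$.

The figure--$8$ knot group is generated by two meridians. In an irreducible representation to $SL_2(\CC)$, their common trace $m$ and the trace $z$ of their product satisfy $z^2 - (1+m^2)z + 2m^2 - 1 = 0$; see \cite{whittemore} or \cite[equation (4.5)]{lw}. For the holonomy of $\PP_4$ we may take $m = \sqrt2$, and again $z^2 - 3z + 3 = 0$. The two roots are complex conjugates, and the three traces determine an irreducible pair up to conjugacy. Thus $\langle f, g\rangle \subset \Gamma$ is conjugate in $\Isom(\HH^3)$ to $\pi_1(\PP_4)$.
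\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:tube}]
We may assume that $B$ is as in Lemma~\ref{Lem:two}, so that $x = \cosh d(A,B)$. There are three cases.

\smallskip
\emph{Case 1: $\tau < 1$.} Then $\sigma y^2 \leq \tau < 1$, and \eqref{Eq:first} gives $\sigma x^2 - 2x - 1 > 0$. Hence $x > x_n$.

\smallskip
\emph{Case 2: $\tau \geq 1$ and $\sigma y^2 \leq 1$.} Then \eqref{Eq:second} gives $q \geq 1$. Since $q^2 + \sigma\tau = \sigma^2(x+y)^2/4$, we get $\sigma x = q + \sqrt{q^2 + \sigma\tau} \geq 1 + \sqrt{1+\sigma}$. Hence $x \geq x_n$.

\smallskip
\emph{Case 3: $\sigma y^2 > 1$.} Then $\sigma > 1$, so $n$ is $4$ or $5$. On the region where $x \geq 1$ and $\sigma^{-1/2} \leq y \leq 1$, the left side of \eqref{Eq:second},
\[
G(x,y) = \tfrac14\sigma^2(x-y)^2 + (\sigma xy - 1)(\sigma y^2 - 1),
\]
is increasing in $x$ and convex in $y$. For $n = 5$, we have $G(1.85, \sigma^{-1/2}) < 0.48$ and $G(1.85, 1) < 0.94$. So \eqref{Eq:second} forces $x > 1.85 > x_5$. For $n = 4$, Lemma~\ref{Lem:four} gives $x - y = |1-w| > 0.6$. If $x < 1.4$, then $y < 0.8$, and the values $G(1.4, \sigma^{-1/2}) < 0.49$ and $G(1.4, 0.8) < 0.71$ contradict \eqref{Eq:second}. So $x \geq 1.4 > x_4$.

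\smallskip
This proves \eqref{Itm:general}. For \eqref{Itm:four}, suppose that $n = 4$ and $x_4 \leq x < 1.4$, which excludes Case 3. We have $y < 0.4$, because $y = \tau/(2x)$ with $\tau < 1$ in Case 1, and $y = x - q$ with $q \geq 1$ in Case 2. By \eqref{Eq:first}, $1 - \tau^2 \leq 2x^2 - 2x - 1 < 0.12$, so $\tau > 0.93$ and $y > 0.33$. It follows that
\[
\Re w = xy \in (0.45,\, 0.56), \qquad |\Im w| = \sqrt{(x^2-1)(1-y^2)} \in (0.85,\, 0.93).
\]
Thus $w$ lies within $0.1$ of one of the roots $e^{\pm i\pi/3}$ of $w^2 - w + 1$. This gives $|w^2 - w + 1| < 0.2$ and $|1+w| < 2$, so $\PP_4$ covers $\OO$ by Lemma~\ref{Lem:four}.
\end{proof}

For axes of different orders, a crude estimate will be enough.

\begin{corollary}\label{Cor:mixed}
If $\OO \in L_n$ is closed and $n \geq 4$, then any two distinct singular axes satisfy $\cosh d(A,B) \geq \min\{x_n, \sqrt{x_{n+1}}\}$.
\end{corollary}

\begin{proof}
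By Proposition~\ref{Prop:tube}, we may assume that $B$ has larger order than $A$, hence order at least $n+1$. Let $f \in \Gamma$ rotate about $A$ through an angle in $(0, \pi/2]$. Then $fB \neq B$. Applying the law of cosines to the common perpendicular of $A$ and $B$ and its image under $f$, we get $x_{n+1} \leq \cosh d(B, fB) \leq \cosh^2 d(A,B)$.
\end{proof}

\section{Topological reduction}\label{Sec:drill}

Let $\OO \in L_4$ be closed. The manifold $M_\OO = \OO \setminus \Sigma_\OO$ has a complete hyperbolic metric of finite volume \cite{kojima}. We will show in Theorem~\ref{Thm:parents} that if $\OO$ competes with $\PP_n$, there are only two possibilities for $M_\OO$. The upper bound on $\vol(M_\OO)$ comes from the following form of Perelman's theorem.

\begin{theorem}[Perelman]\label{Thm:perelman}
Let $\mathcal{Q}$ be a closed hyperbolic $3$--orbifold. For every smooth Riemannian orbifold metric $g$ on $\mathcal{Q}$, the hyperbolic volume satisfies
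\[
\vol(\mathcal{Q}) \leq \int_{\mathcal{Q}} \left|\tfrac16 \Scal_g\right|^{3/2} dV_g .
\]
\end{theorem}

\begin{proof}
Passing to a finite cover, we may assume that $\mathcal{Q}$ is a manifold. Its Yamabe invariant, which is the supremum over all metrics $g$ of
\[
Y(g) = \inf_{\phi > 0} \, \|\phi\|_6^{-2} \int_{\mathcal{Q}} \big(8|\nabla\phi|^2 + \Scal_g \phi^2\big)\, dV_g ,
\]
equals $-6\vol(\mathcal{Q})^{2/3}$ by \cite[Proposition 93.10]{kl}. H\"older's inequality gives $Y(g) \geq -\|\Scal_g\|_{3/2}$.
\end{proof}

\begin{proposition}\label{Prop:drill}
Let $\OO \in L_4$ be closed, and suppose that $\cosh d(A,B) \geq x > 1$ for all distinct singular axes $A, B$. Then
\[
\vol(M_\OO) \leq F(x)\vol(\OO), \qquad \text{where} \quad F(x) = \frac{x^2(x+1)}{(x^2-1)^{3/2}} .
\]
\end{proposition}

\begin{proof}
Write $x = \cosh 2R$, so that $F(x) = \coth^2 2R\, \coth R$. By continuity we may decrease $R$ slightly, and assume that the closed $R$--tubes about the components of $\Sigma_\OO$ are disjoint and embedded. Let $\OO_N$ be obtained from $\OO$ by changing every torsion order to $N$. By the hyperbolic Dehn surgery theorem \cite{thurston}, $\OO_N$ is hyperbolic for large $N$, and $\vol(\OO_N) \to \vol(M_\OO)$. We will build a metric on $\OO_N$ by replacing each tube.

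Let $T$ be one of the tubes, with cone angle $\theta$. Its boundary is a flat torus with meridian length $\theta\sinh R$, mean curvature $\frac12(\coth R + \tanh R) = \coth 2R$, and area $2\coth R \, \vol(T)$. For $2\pi/N < \theta$, choose $\rho > R$ such that
\[
\tfrac{2\pi}{N}\sinh\rho\,\coth 2\rho = \theta \sinh R\,\coth 2R,
\qquad \text{and put} \quad k = \frac{\coth 2R}{\coth 2\rho} .
\]
A hyperbolic tube $T'$ of radius $\rho$ and cone angle $2\pi/N$ has meridian length $k\theta\sinh R$. So we can choose the length and twist of its core to make $\bdy T'$ a copy of $\bdy T$ scaled by $k$, with the same meridian. Scale $T'$ by $1/k$, and glue it in place of $T$. The mean curvatures agree along the gluing torus. The integral in Theorem~\ref{Thm:perelman} is scale invariant, so the new tube contributes
\[
\vol(T') = \tfrac12 k^2 \tanh\rho \, \area(\bdy T) \leq \coth^2 2R\,\coth R\, \vol(T) = F(x)\vol(T).
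\]
The complement of the tubes contributes its volume. As $F(x) > 1$, the total is at most $F(x)\vol(\OO)$.

It remains to smooth the metric. Near a gluing torus it has the form
\[
dr^2 + e^{2(h+j)}d\xi^2 + e^{2(h-j)}d\eta^2, \qquad \text{with} \quad \Scal = -4h'' - 6(h')^2 - 2(j')^2 ,
\]
where $h(r)$ and $j(r)$ are continuous and piecewise smooth. The mean curvature $h'$ is also continuous. Hence $h$ and $j$ can be smoothed inside an arbitrarily thin collar, while $h, h', h'', j, j'$ stay uniformly bounded. This changes the integral by an arbitrarily small amount. Theorem~\ref{Thm:perelman} now gives $\vol(\OO_N) \leq F(x)\vol(\OO)$, and we let $N \to \infty$.
\end{proof}

\begin{theorem}[Gabai--Meyerhoff--Milley \cite{gmm}, Agol \cite{agol}]\label{Thm:census}
Let $M$ be an orientable hyperbolic $3$--manifold of finite volume. If $M$ has one cusp and $\vol(M) \leq 2.56$, then $M$ is the figure--$8$ knot complement $\mathtt{m004}$ or its sister $\mathtt{m003}$. If $M$ has at least two cusps, then $\vol(M) > 3.66$.
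\end{theorem}

The first statement is contained in \cite[Corollary 1.2]{gmm}, where the other eight manifolds listed have volume greater than $2.568$. The second is the main theorem of \cite{agol}; additional cusps can be removed by Dehn filling, which lowers volume.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{$\Sigma_\OO$ connected} & \multicolumn{2}{c|}{$\Sigma_\OO$ arbitrary} \\
$n$ & $U$ & $x$ & $F(x)\,U$ & $x$ & $F(x)\,U$ \\
\hline
$4$ & $0.508$ & $1.40$ & $<2.55$ & $1.35$ & $<2.92$ \\
$5$ & $0.938$ & $1.84$ & $<2.45$ & $1.55$ & $<3.47$ \\
$6$ & $1.222$ & $2.41$ & $<2.30$ & $1.75$ & $<3.48$ \\
$7$ & $1.412$ & $3.08$ & $<2.22$ & $1.96$ & $<3.36$ \\
$8,\ 9$ & $1.639$ & $3.85$ & $<2.30$ & $2.17$ & $<3.43$ \\
$\geq 10$ & $2.030$ & $5.69$ & $<2.51$ & $2.60$ & $<3.58$ \\
\hline
\end{tabular}
\vspace{1ex}
\caption{Here $U$ is an upper bound on $\vol(\PP_n)$, from \eqref{Eq:Pn}. The first value of $x$ is a lower bound on $x_n$, except that for $n = 4$ it comes from Proposition~\ref{Prop:tube}\eqref{Itm:four}. The second is a lower bound on $\min\{x_n, \sqrt{x_{n+1}}\}$.}
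\label{Tab:bounds}
\end{table}

\begin{theorem}\label{Thm:parents}
Let $\OO$ be a closed hyperbolic $3$--orbifold whose smallest torsion order is $n \geq 4$. If $\vol(\OO) \leq \vol(\PP_n)$, then $M_\OO$ is $\mathtt{m003}$ or $\mathtt{m004}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{Cor:mixed} and Proposition~\ref{Prop:drill}, $\vol(M_\OO)$ is bounded by the last column of Table~\ref{Tab:bounds}, hence is less than $3.66$. By Theorem~\ref{Thm:census}, $\Sigma_\OO$ is connected, so every singular axis has order $n$. Now Propositions~\ref{Prop:tube} and~\ref{Prop:drill} bound $\vol(M_\OO)$ by the fourth column, unless $n = 4$ and $\PP_4$ covers $\OO$. If that cover is trivial, then $M_\OO = \mathtt{m004}$. If not, then $\vol(\OO) \leq U/2$, and the last column gives $\vol(M_\OO) < 2.92/2$. In every case $\vol(M_\OO) \leq 2.56$, and Theorem~\ref{Thm:census} applies.
\end{proof}

\section{Dehn fillings: Angle estimates on the change in volume}\label{Sec:fill}

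In this section we compare the orbifold fillings of the two remaining manifolds, and then prove Theorem~\ref{Thm:main}.

\begin{proposition}\label{Prop:fill}
Let $\OO$ be a closed hyperbolic $3$--orbifold whose singular locus is a knot of order $n \geq 4$, with complement $\mathtt{m003}$ or $\mathtt{m004}$. If $\OO \neq \PP_n$, then $\vol(\OO) > \vol(\PP_n)$.
\end{proposition}

We recall the gluing equations from \cite[Sections 4.3--4.6]{thurston}. The manifold $\mathtt{m004}$ is a union of two ideal tetrahedra, whose shapes $z, w$ lie in the upper half-plane. Let $\mu$ and $\lambda$ be the meridian and longitude of the knot, and put $\nu = \lambda/2$. With principal logarithms, the edge equations reduce to
\begin{equation}\label{Eq:edge}
\log z + \log(1-z) + \log w + \log(1-w) = 0,
\end{equation}
and the logarithmic holonomy of the cusp is the homomorphism $H$ given by
\[
H(\mu) = \log w + \log(1-z), \qquad H(\nu) = \log z + \log(1-z).
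\]

The same formulas serve for $\mathtt{m003}$. Indeed, $\mathtt{m004}$ and $\mathtt{m003}$ are the punctured torus bundles with monodromies $\pm\left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$, and their monodromy triangulations (see \cite{gueritaud}) have the same infinite cyclic cover. The two deck transformations differ by the involution $-I$ of the fiber. This involution maps each tetrahedron to itself, preserving each pair of opposite edges, and translates the cusp by $\nu$. So the two manifolds share \eqref{Eq:edge} and $H$. Their cusp groups are $\langle \mu, 2\nu\rangle$ for $\mathtt{m004}$, and $\langle \mu + \nu, 2\nu \rangle$ for $\mathtt{m003}$.

Let $a\mu + b\nu$ be a primitive element of either cusp group. Suppose that $z, w$ lie in the upper half-plane, and satisfy \eqref{Eq:edge} together with
\begin{equation}\label{Eq:fill}
aH(\mu) + bH(\nu) = 2\pi i/n .
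\end{equation}
Then the completion of the union of the two tetrahedra is the hyperbolic orbifold obtained by filling that slope, with a core of order $n$ \cite[Section 4.5]{thurston}. Its volume is the sum of the volumes of the tetrahedra.

We will compare this volume with that of two explicit tetrahedra. Let $\Lambda(\theta) = -\int_0^\theta \log|2\sin \xi|\,d\xi$ be the Lobachevsky function. An ideal tetrahedron with angles $\alpha,\beta,\gamma$ has volume $\Lambda(\alpha) + \Lambda(\beta) + \Lambda(\gamma) \leq V_3$.

\begin{lemma}\label{Lem:W}
Let $W(t) = 2\big(\Lambda(\frac\pi3 - t) + \Lambda(\frac\pi3) + \Lambda(\frac\pi3 + t)\big)$. If $n \geq 4$ and $0 \leq t \leq \pi/n$, then $W(t) > V_3$ and $W(t) > \vol(\PP_n)$.
\end{lemma}

\begin{proof}
We have $W(0) = 2V_3$ and
\[
W'(t) = -2\log\frac{\sin(\frac\pi3 + t)}{\sin(\frac\pi3 - t)} = -2\arccosh\left(1 + \frac{1 - \cos 2t}{1 + 2\cos 2t}\right).
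\]
The identities $\Lambda(2\theta) = 2\Lambda(\theta) + 2\Lambda(\theta + \frac\pi2)$ and $V_3 = 2\Lambda(\frac\pi6) = 3\Lambda(\frac\pi3)$ give $W(t) \geq W(\frac\pi4) = \Lambda(\frac\pi6) + 2\Lambda(\frac\pi3) = \frac76 V_3$. Furthermore,
\[
W(t) \geq W(\pi/n) = 2V_3 - \int_0^{2\pi/n} \arccosh\left(1 + \frac{1-\cos\theta}{1+2\cos\theta}\right) d\theta .
\]
This exceeds the right side of \eqref{Eq:Pn}, because $1 + 2\cos\theta > 1$ for $0 < \theta < \pi/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:fill}]
Let $a\mu + b\nu$ be the meridian of $\Sigma_\OO$. Neither cusp group contains $\nu$, and only that of $\mathtt{m004}$ contains $\mu$. Since $\OO \neq \PP_n$, it follows that $|a| + |b| \geq 2$.

Let $\alpha, \beta, \gamma$ be the angles of the triangle $0, 1, z$, in that order, and let $\alpha', \beta', \gamma'$ be those of the triangle $0, 1, w$. The imaginary parts of \eqref{Eq:edge} and \eqref{Eq:fill} are
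\begin{equation}\label{Eq:linear}
\alpha - \beta + \alpha' - \beta' = 0, \qquad a(\alpha' - \beta) + b(\alpha - \beta) = 2\pi/n .
\end{equation}
Let $K$ be the compact polytope of all pairs of non-negative triples, each with sum $\pi$, that satisfy \eqref{Eq:linear}. Let $V$ be the sum of $\Lambda$ over the six angles, a continuous function on $K$.

Put $t = 2\pi/\big(n(|a|+|b|)\big) \leq \pi/n$, and choose $\xi, \eta \in \{t, -t\}$ with $a\xi + b\eta = 2\pi/n$. The vector
\[
\delta = \left(\frac{\eta - \xi}{2},\ -\frac{\eta+\xi}{2},\ \xi\right)
\]
is a permutation of $(-t, 0, t)$. Set $(\alpha,\beta,\gamma) = (\frac\pi3,\frac\pi3,\frac\pi3) + \delta$ and $(\alpha',\beta',\gamma') = (\frac\pi3,\frac\pi3,\frac\pi3) - \delta$. Then $\alpha - \beta = \beta' - \alpha' = \eta$ and $\alpha' - \beta = \xi$. So this is a point of $K$, at which $V = W(t)$.

Now consider a point where $V$ attains its maximum on $K$. If an angle vanished there, one tetrahedron would contribute $0$, giving $V \leq V_3 < W(t)$ by Lemma~\ref{Lem:W}. So all six angles are positive, and they define shapes $z, w$ in the upper half-plane. By the law of sines, in the coordinates $(\alpha,\beta,\alpha',\beta')$ we have
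\[
-dV = \log|1-z|\,d\alpha + \log|z|\,d\beta + \log|1-w|\,d\alpha' + \log|w|\,d\beta' .
\]
The directions $(1,1,1,1)$ and $(a+b,\, b,\, 0,\, a)$ preserve \eqref{Eq:linear}, so $dV$ vanishes on both. These two conditions are exactly the real parts of \eqref{Eq:edge} and \eqref{Eq:fill}. Hence $z$ and $w$ give a hyperbolic structure on $\OO$. By Mostow rigidity and Lemma~\ref{Lem:W},
\[
\vol(\OO) = \max_K V \geq W(t) > \vol(\PP_n). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $\OO \in L_n$ satisfy $\vol(\OO) \leq \vol(\PP_n)$. We must show that $\OO = \PP_n$.

Suppose first that $\OO$ is closed, and let $m \geq n$ be its smallest torsion order. Then $\vol(\OO) \leq \vol(\PP_m)$, so Theorem~\ref{Thm:parents} and Proposition~\ref{Prop:fill} give $\OO = \PP_m$. Since \eqref{Eq:Pn} is strictly increasing, $m = n$.

Now suppose that $\OO$ has cusps. They are tori by Lemma~\ref{Lem:link}. Filling them with non-singular solid tori along sufficiently long slopes gives a closed hyperbolic orbifold $\OO' \in L_n$ \cite{dm}. Filling strictly lowers volume, by \cite[Theorem 6.5.6]{thurston} applied in a manifold cover of $\OO'$. Thus $\vol(\OO') < \vol(\PP_n)$, contradicting the closed case.
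\end{proof}

\end{document}
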